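# Bifurcation of Fredholm maps at large kernels; Koschorke classes and the index bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** A family of $C^1$-Fredholm maps bifurcates from its trivial branch when the index bundle of its linearization $L$ has nontrivial $J$-image. We refine this invariant to an integer $\kappa(\operatorname{Ind}L)$, which is positive exactly when $J(\operatorname{Ind}L)\ne0$. Under a natural assumption, $\kappa$ is the optimal lower bound for the largest dimension of $\ker L_\lambda$ at a bifurcation point. For every prime $p$ we determine all mod $p$ characteristic classes which force a bifurcation point with a kernel of dimension at least $k$. Koschorke's classes are among them, which answers a question of Pejsachowicz. We also compute $\kappa$ on the spheres $S^{4s}$ and apply the result to nonlinear elliptic boundary value problems.

## 1. INTRODUCTION AND STATEMENTS OF THE MAIN RESULTS

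### 1.1. Introduction

The index bundle of a family $L$ of Fredholm operators carries two kinds of information.

The first is linear. Koschorke [Ko] constructed characteristic classes whose nonvanishing forces a kernel of dimension at least $k$. The ideal of all classes with this property is also known; see Pragacz [Pr] and, for the real case mod 2, [FM].

The second is nonlinear. Building on Alexander [Al], Ize [Iz] and [FP], Pejsachowicz [P1, Theorem 1.2.1] proved that a family of Fredholm maps with linearization $L$ has a bifurcation point if $J(\operatorname{Ind}L)\neq0$ and some $L_\lambda$ is invertible. Related results concern semilinear maps [Ba], the dimension of the bifurcation set [P2], more general elliptic problems [P3], and unstable invariants over a ball [SW].

Singular points need not be bifurcation points, so these theories do not say whether the two phenomena occur at the same parameter. In [P1, §1.5 d)] it is asked whether Koschorke's classes are directly related to bifurcation. Our aims are:

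1) to find the exact kernel dimension which a given index bundle forces at some bifurcation point;

2) to describe all mod $p$ characteristic classes which bound this dimension from below;

3) to compute it in the situation of the elliptic bifurcation theorem of [P1].

The results are stated in 1.2–1.4 and proved in Sections 2–4. An algebraic proposition is left to the Appendix.

### 1.2. The index bundle and the kernel at bifurcation points

Let $X,Y$ be real Banach spaces, $O\subset X$ an open neighborhood of $0$, and $\Lambda$ a finite connected CW-complex. A *family* is a continuous map $f\colon\Lambda\times O\to Y$ with $f(\lambda,0)=0$, such that $Df_\lambda(x)$ exists, is Fredholm of index $0$, and is norm continuous in $(\lambda,x)$. Put $L_\lambda=Df_\lambda(0)$, and let $\operatorname{Ind}L\in\widetilde{KO}(\Lambda)$ be its index bundle.

The closed set $Bif(f)$ consists of those $\lambda$ for which every neighborhood of $(\lambda,0)$ contains a zero of $f$ with $x\ne0$. For $k\ge1$ put
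$$\Sigma_k(L)=\{\lambda:\dim\ker L_\lambda\ge k\},\qquad B_k(f)=Bif(f)\cap\Sigma_k(L).$$
Thus $B_1(f)=Bif(f)$. Our assumption is:

**(H)** *Every component of $\Lambda\setminus Bif(f)$ contains a point where $L_\lambda$ is invertible.*

It holds if $\Sigma_1(L)$ is nowhere dense. It also holds if $\Sigma_1(L)\neq\Lambda$ and $Bif(f)$ does not disconnect $\Lambda$.

**Definition 1.2.1.** Let $a\colon E\to F$ be a morphism of Euclidean vector bundles of equal rank. A fiber preserving map $\phi\colon S(E)\to F\setminus0$, defined over a subset of the base, is *adapted to $a$* if it has degree $\pm1$ on each fiber and $\langle\phi(v),av\rangle\ge0$ for all $v$.

For $\xi\in\widetilde{KO}(\Lambda)$, let $\kappa(\xi)$ be the least $m\geq0$ such that $\xi=[E]-[F]$ and some $a\colon E\to F$ admits an adapted map over an open neighborhood of $\Sigma_{m+1}(a)$.

**Theorem 1.2.1.**

i) *If $f$ satisfies* (H) *and $1\le k\le\kappa(\operatorname{Ind}L)$, then $f$ has a bifurcation point $\lambda$ with $\dim\ker L_\lambda\ge k$.*

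ii) *Every $\xi$ is the index bundle of a family $f$ on a Hilbert space such that $\Sigma_1(L)$ is nowhere dense and $\dim\ker L_\lambda\le\kappa(\xi)$ on $Bif(f)$.*

iii) *$\kappa(\xi)=0$ if and only if $J(\xi)=0$.*

If $Bif(f)$ is empty and $\Sigma_1(L)\ne\Lambda$, then (H) holds. So the case $k=1$ gives Theorem 1.2.1 of [P1]. Under the hypotheses of that theorem we now obtain an alternative. Either there is a bifurcation point with a kernel of dimension at least $\kappa(\operatorname{Ind}L)$, or $Bif(f)$ cuts off from $\Lambda$ an open region consisting of singular points.

### 1.3. Characteristic classes and bifurcation

Fix a prime $p$ and write $\mathbb Z_p=\mathbb Z/p$.

- If $p=2$, put $\varepsilon=r=1$ and $c_i=w_i$, the Stiefel–Whitney classes.
- If $p$ is odd, put $\varepsilon=2$, $r=(p-1)/2$ and $c_i=(-1)^ip_i$, where $p_i$ are the Pontryagin classes.

Then $\mathcal H=H^*(BO;\mathbb Z_p)=\mathbb Z_p[c_1,c_2,\dots]$. Let $c(z)=1+\sum c_iz^i$. We consider two kinds of ideals.

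The ideal $I_n$ is spanned by the Schur polynomials $s_\mu=\det(c_{\mu_i+j-i})$ of the partitions with $\mu_n\ge n$; we put $I_0=\mathcal H$. Its element of lowest degree is
$$\chi_n=\det(c_{n+j-i})_{1\le i,j\le n}.$$
For $p=2$ this is Koschorke's class dual to $\Sigma_n$.

The ideal $\mathfrak q$ is generated by the classes $q_l$, $l\geq1$, defined by
$$q(z^r)=\prod_{\zeta^r=1}c(\zeta z),\qquad q(z)=1+\sum q_lz^l.$$
Up to sign these are the Stiefel–Whitney or Wu classes used in [P1], [P2].

**Theorem 1.3.1.** *Let $\gamma\in\mathcal H$ be homogeneous of positive degree, let $k\ge1$, and put $b=\lceil k/\varepsilon\rceil$. The following are equivalent:*

a) *$B_k(f)\neq\emptyset$ for every family, over any $\Lambda$, which satisfies* (H) *and $\gamma(\operatorname{Ind}L)\ne0$;*

b) *$\gamma\in I_b\cap\mathfrak q$.*

*If* b) *holds, $f$ is as in* a)*, and $\Lambda$ is a closed smooth manifold, orientable when $p$ is odd, then the covering dimension satisfies*
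$$\dim B_k(f)\ge\dim\Lambda-\deg\gamma.$$

The classes in $I_b$ force a large kernel and those in $\mathfrak q$ force bifurcation. The theorem says that **a class which forces each of the two phenomena forces them at one and the same point**. A cup product argument would give this only for the product $I_b\,\mathfrak q$, which does not contain $\chi_b$.

For $p=2$ and $p=3$ we have $I_b\subset\mathfrak q$. In particular:

**Corollary 1.3.2.** *If $f$ satisfies* (H) *and $\det\big(w_{k+j-i}(\operatorname{Ind}L)\big)_{1\le i,j\le k}\neq0$, then $f$ has a bifurcation point with $\dim\ker L_\lambda\ge k$. On a closed smooth $d$-manifold these points form a set of dimension at least $d-k^2$.*

### 1.4. Spheres and nonlinear elliptic BVP

**Theorem 1.4.1.** *Let $\xi\in\widetilde{KO}(S^{4s})$, $s\ge1$. Then $\kappa(\xi)=0$ if $J(\xi)=0$, and $\kappa(\xi)=2$ otherwise.*

**Corollary 1.4.2.** *Consider an elliptic boundary value problem satisfying the hypotheses of* [P1, Theorem 1.4.1]*: namely $H_1$–$H_3$ hold, $q\equiv0,4\bmod 8$, and $n(q)\nmid d(\sigma)$. Suppose the linearized problem is uniquely solvable for a dense set of $\lambda\in\mathbb R^q$. Then there is a bifurcation point at which the homogeneous linearized problem has two linearly independent solutions.*

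The density assumption is automatic if $L_\lambda$ is real analytic in $\lambda$, since $L_\lambda$ is invertible for large $|\lambda|$.

### 1.5. Comments

a) For $k\ge2$, (H) cannot be weakened to $\Sigma_1(L)\neq\Lambda$. Represent any $\xi$ by a morphism $a$ which is invertible near a closed ball. Let $\mu\ge0$ be a continuous function, positive exactly on the interior of that ball. The family
$$(x,t)\mapsto(a_\lambda x,\ t^2+|x|^2-\mu(\lambda)t)$$
has index bundle $\xi$. It bifurcates only on the boundary of the ball, where the kernel is one-dimensional.

b) The invariant $\kappa$ takes all values. If $\ell$ is the Hopf line bundle on $\mathbb{RP}^{k^2}$, then $\chi_k(k\ell-k)=w_1(\ell)^{k^2}\ne0$, so $\kappa(k\ell-k)=k$.

c) For $k=1$, the use of a sphere map to suppress bifurcation goes back to Ize [Iz]; see also [SW]. The new content of Theorem 1.2.1 lies in the cases $k\ge2$. We have no closed formula for $\kappa$ on a general complex, and we have not determined it on $S^q$ for $q\equiv1,2\bmod8$.

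## 2. THE INDEX BUNDLE AND THE KERNEL AT BIFURCATION POINTS

### 2.1. Adapted maps

Write $\hat\phi(x)=|x|\phi(x/|x|)$, with $\hat\phi(0)=0$. Passing to $a\oplus \mathrm{Id}$ and $\hat\phi\oplus\mathrm{Id}$, we may make the ranks of $E$ and $F$ as large as we wish.

If $\phi$ is adapted, taking the scalar product with $\phi(v)$ shows that
$$s\,av+t\,y\ne0\qquad\text{whenever } s\ge0,\ t>0,\ \langle y,\phi(v)\rangle>0.\tag{2.1}$$

**Lemma 2.1.1.** *Let $\phi$ be adapted to $a$ over a set where $a$ has constant rank. Let $K=\ker a\neq0$, $C=(\operatorname{Im}a)^\perp$, and let $P$ be the orthogonal projection onto $K$. Then $\phi$ maps $S(K)$ to $C\setminus0$ with degree $\pm1$. The segment from $\phi$ to $\psi=a+\hat\phi P$ consists of adapted maps.*

*Proof.* Let $e\in S(K)$ and $w\perp K$. Apply the defining inequality at $(e+sw)/|e+sw|$ and let $s\to0^\pm$. This gives $\langle\phi(e),aw\rangle=0$, so $\phi(e)\in C$.

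Hence $\langle\psi(v),av\rangle=|av|^2$, while $\psi=\phi$ on $S(K)$. The segment therefore avoids $0$ and satisfies the inequality. Finally, $\psi$ is the join of $\phi|_{S(K)}$ with a linear isomorphism, which gives the degree. ∎

*Proof of Theorem 1.2.1 iii).* If $J(\xi)=0$, then $\xi=[E]-[F]$ with $S(E)$ fiber homotopy equivalent to $S(F)$. Any such equivalence is adapted to $a=0$.

Conversely, let $\phi$ be adapted over an open set $U\supset\Sigma_1(a)$. Choose a function $\rho\geq0$, supported in $U$ and positive on $\Sigma_1(a)$. By (2.1), $a+\rho\phi$ maps $S(E)$ to $F\setminus0$ with degree $\pm1$ on every fiber. By Dold's theorem [Do] it yields a fiber homotopy equivalence. ∎

### 2.2. The lower bound

Part i) is the case $\Lambda'=\Lambda$ of the next proposition. Definition 1.2.1 applies equally to disconnected complexes.

**Proposition 2.2.1.** *If $f$ satisfies* (H) *and $\Lambda'\subset\Lambda\setminus B_k(f)$ is a finite complex, then $\kappa(\operatorname{Ind}L|_{\Lambda'})<k$.*

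*Proof.* Choose a finite dimensional $V\subset Y$ with $\dim V\geq k$ and $\operatorname{Im}L_\lambda+V=Y$ for all $\lambda$. Put $E=L^{-1}(V)$ and $F=\Lambda\times V$, so that $\operatorname{Ind}L=[E]-[F]$.

Solve the component of $f=0$ complementary to $V$ by the implicit function theorem, as in [P1, §2.5]. This gives a continuous family $g=a+h$ of $C^1$-maps from a neighborhood of the zero section of $E$ to $F$. It has the same bifurcation points as $f$, and $a=L|_E$, $h(0)=0$, $Dh(0)=0$.

On $\Lambda\setminus Bif(f)$ the absolute value of the local degree of $g_\lambda$ at $0$ is locally constant. By (H) it equals $1$.

Restrict to $\Lambda'$. Let $N$ be a compact neighborhood of $\Sigma_k(a)$ containing no bifurcation point. Choose $\delta>0$ such that the $k$-th smallest singular value of $a_\lambda$ exceeds $\delta$ outside the interior of $N$. By functional calculus define
$$a^\dagger=a^*\max(aa^*,\delta^2)^{-1},\qquad a'=\max(aa^*-\delta^2,0)\,a.$$
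Then $\Sigma_k(a')\subset\operatorname{int}N$, $\langle av,a'v\rangle\ge0$, and $\operatorname{Im}(1-aa^\dagger)\perp\operatorname{Im}a'$.

The map $x\mapsto x+a^\dagger h(x)$ has derivative $\mathrm{Id}$ at $0$. So it has an inverse $w$ near the zero section, continuous in $\lambda$. For $x=w(v)$ we have $av=ax+aa^\dagger h(x)$, and hence
$$g(w(v))=av+(1-aa^\dagger)h(w(v)).$$
It follows that $\langle g(w(v)),a'v\rangle\ge0$. For small $\eta>0$, the map $\phi(v)=g(w(\eta v))$ has no zeros on $S(E)|_N$ and has degree $\pm1$. It is thus adapted to $a'$ over $N$. ∎

### 2.3. Optimality

We prove ii). Let $m=\kappa(\xi)$, and let $\phi$ be adapted to $a$ over an open set $U\supset\Sigma_{m+1}(a)$. Choose $\rho\ge0$ supported in $U$ and positive on $\Sigma_{m+1}(a)$. Approximate $\phi$ by a continuous family $\tilde\phi$ of smooth maps with $\langle\tilde\phi,\phi\rangle>0$. Put
$$g(x)=ax+\rho\,|x|^2\tilde\phi(x/|x|).$$
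This is a family of $C^1$-maps with linearization $a$. By (2.1) it has no nontrivial zeros over the open set $\{\rho>0\}$. So its bifurcation points lie outside $\Sigma_{m+1}(a)$.

It remains to make the singular set nowhere dense. Choose disjoint open balls $D_i\subset\Lambda$ with dense union, each with a closed ball as its closure. We require that on each $\bar D_i$ the rank of $a$ be constant, and that $\rho$ be either positive or identically zero. A maximal disjoint collection of such balls will do.

Consider a ball $D=D_i$ on which $a$ is singular. Let $\delta\ge0$ be a continuous function on $\bar D$, positive exactly on $D$. We use the notation of Lemma 2.1.1.

If $\rho=0$ on $D$, add $\delta RP$ to $g$, where $R\colon K\to C$ is any isomorphism.

If $\rho>0$ on $\bar D$, use Lemma 2.1.1, Hopf's degree theorem and the contractibility of $\bar D$. They give a homotopy of adapted maps $\phi_t$ from a linear isomorphism $\phi_0=a+RP$ to $\phi_1=\phi$. Approximate it by $\tilde\phi_t$, smooth in $(t,v)$, with $\langle\tilde\phi_t,\phi_t\rangle>0$. We arrange that $\tilde\phi_t=\phi_0$ for small $t$ and $\tilde\phi_t=\tilde\phi$ for $t\ge1$. Over $D$ replace $g$ by
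$$ax+\rho\,|x|\sqrt{|x|^2+\delta^2}\;\tilde\phi_{|x|/\delta}(x/|x|).$$
By (2.1) there are still no nontrivial zeros. The new linearization $a+\rho\delta\phi_0$ is invertible.

In both cases the change is $O(\delta)$ in the fiberwise $C^1$-norm on the unit disk bundle. For the second case, consider $|x|\le\delta$ and $|x|\ge\delta$ separately. Choose $\delta$ so that the change over $D_i$ has norm at most $2^{-i}$, and make all the changes together.

The resulting family has invertible linearization on $\bigcup D_i$. Its bifurcation points lie outside $\{\rho>0\}\cup\bigcup D_i$, where the linearization is still $a$. Finally, add the identity of $\ell^2$ and trivialize the Hilbert bundles $E\oplus\ell^2$ and $F\oplus\ell^2$ by Kuiper's theorem. ∎

## 3. CHARACTERISTIC CLASSES AND BIFURCATION

We use Čech cohomology with coefficients in $\mathbb Z_p$. Its continuity gives the following principle on compact spaces.

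**(Z)** *If a class vanishes on the zero set of a section of a $\mathbb Z_p$-oriented bundle, then its product with the Euler class of that bundle is zero.*

### 3.1. A vanishing lemma

The next lemma is a localized form of the Thom–Wu argument for the fiber homotopy invariance of the $q_l$. As in Steenrod's construction, it uses the $p$-th cartesian power.

**Lemma 3.1.1.** *Let $\phi$ be adapted to $a$ over an open set $U$. Let $Z$ be a compact space mapping to $\Lambda$, and let $E'$ be a subbundle of codimension $\varepsilon(n-1)$ in the pullback of $E$. Suppose $\dim(E'\cap\ker a)<\varepsilon$ at all points of $Z$ not lying over $U$. Then $q_l(F-E')=0$ on $Z$ for $l\ge n$.*

*Proof.* Let $G=\mathbb Z/p$ act by cyclic permutations on $W=\{y\in\mathbb R^p:\sum y_i=0\}$. It acts freely on $S(E'\otimes W)$. Define a closed invariant subset $M$ of this sphere bundle as follows.

- If $p=2$, then $M$ is the whole bundle.
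- If $p$ is odd, write $W=\bigoplus_{j=1}^r\mathbb C_j$, where $\mathbb C_j$ has weight $j$. A vector of $E'\otimes W$ then has components $v^j\in E'\otimes\mathbb C$. Let $M$ be given by $v^j\cdot v^j=0$ for all $j$, where the dot denotes the complex bilinear product.

A nonzero isotropic vector does not lie in the complexification of a real line. So in both cases the section $v\mapsto av$ of $F\otimes W$ vanishes on $M$ only over $U$.

*We claim that $e(F\otimes W)=0$ on $M/G$.* Choose a compact $N\subset U$ whose interior contains the projection of the zeros of this section. Let $M_1$ and $M_0$ be the parts of $M$ over $N$ and over $\partial N$. By excision it suffices to show that the relative Euler class $e'\in H^*(M_1/G,M_0/G)$ of the section is zero.

Write $v=(v_1,\dots,v_p)$, with $v_i\in E'$ and $\sum v_i=0$. Let $D$ be the disk bundle of radius $R$ in the pullback of $E$ to $M_1$. For $\eta>0$ and $0\le t\le1$, consider on $D$ the equivariant section of $F^p=F\oplus(F\otimes W)$ given by
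$$\Psi_t(w,v)=\big(a(w+v_i)+\eta\,\hat\phi(w+tv_i)\big)_{i=1}^p.$$

If $R$ is large and $|w|=R$, uniform continuity gives $\langle\hat\phi(w+tv_i),\phi(w/R)\rangle>0$. The sum of the components of $\Psi_t$ is then nonzero by (2.1).

Over $M_0$ the norm of $(a(w+v_i))_i$ is at least $|av|$, which is bounded away from zero. So for small $\eta$ the section $\Psi_t$ does not vanish there either.

Hence $\Psi_0$ and $\Psi_1$ have the same Euler class relative to $\partial D\cup D|_{M_0}$, computed on the orbit spaces. Now $\Psi_1$ has no zeros at all, by (2.1), because the vectors $w+v_i$ are not all zero. On the other hand,
$$\Psi_0=\big(aw+\eta\hat\phi(w)\big)\oplus av.$$
The first summand has degree $\pm1$ on each fiber. Its relative Euler class is therefore a Thom class of $E$, with coefficients in the orientation sheaf of $F$. The Thom isomorphism gives $e'=0$, proving the claim.

Let $p$ be odd and let $t$ now denote the generator of $H^2(BG)$. The set $M/G$ is the zero set of a section of $\bigoplus\mathbb C_{2j}$, whose Euler class is a unit times $t^r$. By (Z), $t^re(F\otimes W)=0$ on $S(E'\otimes W)/G$. By the Gysin sequence, $e(E'\otimes W)$ divides $t^re(F\otimes W)$ in $H^*(Z)[t]$.

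The squares $1^2,\dots,r^2$ are the $r$-th roots of unity in $\mathbb Z_p$. So, by the splitting principle, $e(F\otimes W)$ is a unit times $t^{r\operatorname{rk}F}\sum_l q_l(F)t^{-2rl}$, and likewise for $E'$. Consequently
$$\sum_l q_l(F-E')\,t^{r(2n-1-2l)}$$
is a polynomial in $t$. This is the assertion.

For $p=2$, take $t\in H^1(BG)$ and omit the factor $t^r$. The same argument shows that $\sum_l w_l(F-E')t^{n-1-l}$ is a polynomial. ∎

### 3.2. Flags in the kernel

Let $\pi\colon\mathcal F_j\to\Lambda$ be the bundle of $j$-tuples $(S_1,\dots,S_j)$ of mutually orthogonal lines in $E$ if $p=2$, or of mutually orthogonal oriented planes if $p$ is odd. Put $S=\bigoplus S_i$, and let $u_i=w_1(S_i)$ or $u_i=e(S_i)^2$, respectively.

Define $\Pi_j\colon\mathcal H[u_1,\dots,u_j]\to\mathcal H$ by
$$\Pi_j(g)=\operatorname{Res}\Big[g\prod_{i<l}(u_l-u_i)\prod_i c(1/u_i)\Big],$$
where Res takes the coefficient of $(u_1\cdots u_j)^{-1}$. If the coefficients of $g$ are evaluated on $F-E$, integration along the fiber gives
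$$\pi_!\big(g\cdot e(\operatorname{Hom}(S,F))\big)=\pm\varepsilon^j\,\Pi_j(g)(F-E).\tag{3.1}$$

For $p=2$ and $j=1$ this is the usual projective bundle formula. For odd $p$, the bundle $\mathcal F_1$ is the quadric of isotropic lines in $P(E\otimes\mathbb C)$. It is dual to $2t$, where $t$ is the hyperplane class and $u_1=t^2$. The left side is thus the coefficient of $t^{-1}$ in $2t\,g(t^2)\,c(F-E)(t^{-2})$, as required. This computation also holds with rational coefficients.

For general $j$ we iterate. At stage $l$ the bundle $E$ is replaced by $E\ominus(S_1\oplus\dots\oplus S_{l-1})$, which contributes the factor $\prod_{i<l}(u_l-u_i)$.

For $n\ge1$ put
$$\sum_l\tilde q_lz^l=q(z)\prod_{i<n}(1-u_i^rz).$$
Let $\mathcal V_n\subset\mathcal H$ be spanned, with arbitrary $g$, by the classes
$$q_l\,\Pi_n(g)\quad(l\ge1),\qquad\qquad\Pi_{n-1}(g\,\tilde q_l)\quad(l\ge n).\tag{3.2}$$

**Proposition 3.2.1.** *If $\kappa(\xi)<k\le\varepsilon n$, then every class in $\mathcal V_n$ vanishes on $-\xi$.*

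*Proof.* Write $\xi=[E]-[F]$, with $\phi$ adapted to $a$ over an open set $U\supset\Sigma_k(a)$. Let $Z_j\subset\mathcal F_j$ be the zero set of the section $a|_S$ of $\operatorname{Hom}(S,F)$.

The set $Z_n$ lies over $U$. So $q_l(F-E)=0$ on $Z_n$ for $l\geq1$, by the case $n=1$ of Lemma 3.1.1.

On $Z_{n-1}$ take $E'=S^\perp$. Outside $U$ we have $\dim(E'\cap\ker a)<k-\varepsilon(n-1)\le\varepsilon$. The lemma gives $\tilde q_l=q_l(F-E')=0$ for $l\ge n$.

In both cases apply (Z) and (3.1). ∎

### 3.3. Proof of Theorem 1.3.1

In the Appendix we prove:

**Proposition 3.3.1.** *For $b\ge1$, $\ I_b\cap\mathfrak q=\sum_{n\ge b}\mathcal V_n$.*

Let $R_n$ be the ring of polynomials over $\mathbb Z_p$ which are symmetric separately in $x_1,\dots,x_n$ and in $y_1,\dots,y_n$. Define $\operatorname{res}_n\colon\mathcal H\to R_n$ by
$$c(z)\mapsto\prod_i\frac{1-y_iz}{1-x_iz}.$$
We use the vanishing and factorization formulas for supersymmetric Schur polynomials ([BR], [Ma, I.3]) in the following form:
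$$\ker\operatorname{res}_n=I_{n+1},\qquad \operatorname{res}_n\colon I_n/I_{n+1}\xrightarrow{\ \cong\ }D_nR_n,\quad D_n=\prod_{i,j}(x_i-y_j).\tag{3.3}$$

Both $I_b$ and $\mathfrak q$ are invariant under $c(z)\mapsto1/c(z)$, which corresponds to $\xi\mapsto-\xi$. Also $q_l=rc_{rl}+{}$decomposables. Hence the $q_l$, together with the $c_i$ for $r\nmid i$, are polynomial generators of $\mathcal H$.

*b) implies a).* By Propositions 3.2.1 and 3.3.1, $\gamma(\xi)\ne0$ implies $\kappa(\xi)\ge k$. Now apply Theorem 1.2.1 i).

*The dimension estimate.* We argue as in [P2]. By Proposition 2.2.1, $\gamma(\operatorname{Ind}L)$ vanishes on every compact polyhedron in $\Lambda\setminus B_k(f)$. So a homology class on which it is nonzero does not come from $\Lambda\setminus B_k(f)$. By Alexander–Lefschetz duality, the Poincaré dual of this homology class restricts nontrivially to $B_k(f)$. That dual class has degree $\dim\Lambda-\deg\gamma$.

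*a) implies b).* By Theorem 1.2.1 ii), it suffices to find, for $\gamma\notin I_b\cap\mathfrak q$, a class $\xi$ with $\gamma(\xi)\neq0$ and $\kappa(\xi)<k$.

Suppose $\gamma\notin I_b$. By (3.3), $\gamma(\xi)\ne0$ for a difference $\xi$ of two sums of $b-1$ Hopf line bundles over a product of large projective spaces. These are real if $p=2$ and complex otherwise. The zero morphism shows that $\kappa(\xi)\le\varepsilon(b-1)<k$.

Suppose $\gamma\notin\mathfrak q$; then $r>1$. Let $g>1$ be a primitive root mod $p$. Let $\eta=\bigoplus\ell_i$ be the sum of the Hopf bundles over a product of many large complex projective spaces. The maps $\ell_i\to\ell_i^g$, $v\mapsto v^g$, have degree $g$. By Adams' theorem [Ad, Theorem 1.1], there is a power $N$ of $g$ such that $\xi=N\sum(\ell_i^g-\ell_i)$ has $J(\xi)=0$.

Thus $\kappa(\xi)=0$, and $\mathfrak q$ vanishes on $\xi$. Moreover,
$$c_i(\xi)=N(g^{2i}-1)\,c_i(\eta)+\text{a polynomial in the }c_j(\eta),\ j<i.$$
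The coefficient is nonzero when $r\nmid i$. These $c_i(\xi)$ are therefore algebraically independent in the relevant range of degrees. Hence $\gamma(\xi)\neq0$. ∎

## 4. SPHERES AND NONLINEAR ELLIPTIC BVP

### 4.1. One-dimensional kernels

**Proposition 4.1.1.** *On any $\Lambda$, if $\kappa(\xi)\le1$, then $J(\xi)=J(\xi')$ for some $\xi'\in\widetilde{KO}(\Lambda)$ of finite order.*

*Proof.* Let $\phi$ be adapted to $a$ over an open set $U\supset\Sigma_2(a)$. Choose $\rho\colon\Lambda\to[0,1]$, supported in $U$ and equal to $1$ near $\Sigma_2(a)$. Let $A$ and $Z$ be the closures of $\{\rho<1\}$ and $\{\rho>0\}$, and put $T=A\cap Z$.

Over $T\cap\Sigma_1(a)$ the kernel is a line. For a unit vector $e$ in it put $Re=\phi(e)-\phi(-e)$. By Lemma 2.1.1, $\langle Re,\phi(e)\rangle>0$. Extend $R$ to a morphism $E\to F$ over $\Lambda$, and put $a'=a+\eta R$.

For small $\eta>0$ the kernels of $a'$ over $A$ have dimension at most one. We claim that also
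$$a'v+t\phi(v)\ne0\qquad(v\in S(E)|_T,\ t\ge0).\tag{4.1}$$
Otherwise there are $\eta_i\to0$, $v_i\to v$ and $t_i\ge0$ violating this. Taking scalar products with $\phi(v_i)$ gives
$$\langle av_i,\phi(v_i)\rangle+\eta_i\langle Rv_i,\phi(v_i)\rangle+t_i|\phi(v_i)|^2=0.$$
So $t_i\to0$, and therefore $av=0$. But then the middle term is eventually positive, while the other two are nonnegative. This is a contradiction.

In particular $a'$ is invertible over $T$. Use it to glue $E|_Z$ to $F|_A$, obtaining a bundle $E''$. Map $E''$ to $F$ by $(1-\rho)a'+\rho\hat\phi$ over $Z$ and by the identity elsewhere. By (4.1) this gives a map of sphere bundles of degree $\pm1$. Hence $J([E'']-[F])=0$.

The class $\xi'=[E]-[E'']$ is represented by the morphism equal to the identity over $Z$ and to $a'$ over $A$. Its kernels contain no plane. By the rational version of (3.1), with $j=1$ and $g=u_1^l$, all rational Pontryagin classes of $\xi'$ vanish. So $\xi'$ has finite order. ∎

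Since $\widetilde{KO}(S^{4s})\cong\mathbb Z$, it follows that $J(\xi)\ne0$ implies $\kappa(\xi)\ge2$ on $S^{4s}$.

### 4.2. Two-dimensional kernels

To finish the proof of Theorem 1.4.1, we represent every class on $S^{4s}$ by a morphism whose kernels have dimension at most $2$.

A morphism over an open subset of $\mathbb R^{4s}$ which is invertible off a compact set extends, after stabilization and clutching, to $S^{4s}$ with the same nonzero kernels. Using disjoint copies and reflections, we need only represent a generator. Recall that a class is a generator when the Chern character of its complexification has integral $\pm2$ for odd $s$, and $\pm1$ for even $s$.

Let $\tilde N=(S^2)^{2s-1}\times\mathbb C$, and let $\ell$ be the tensor product of the Hopf bundles of the factors $S^2$. Let $a_0\colon\ell\to\ell$ be multiplication by the last coordinate $z$. (This is a geometric form of Toda's construction in [To].) Its class in compactly supported complex $K$-theory is $\ell$ times the Bott class, so its Chern character has integral $\pm1$. Regard $a_0$ as a real morphism. Its kernels then have dimension $0$ or $2$, and the Chern character of its complexification has integral $\pm2$.

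Repeated use of $S^2\times\mathbb R\subset\mathbb R^3$ embeds $\tilde N$ as an open subset of $\mathbb R^{4s}$. This settles odd $s$.

Let $s$ be even. Let an involution act on $\tilde N$ antipodally on the first two spheres, and by complex conjugation on the other spheres and on $z$. It is free. On the Hopf bundles it has antilinear lifts, with square $-1$ on the first two factors and $+1$ on the others. So it lifts to an antilinear involution of $\ell$ which commutes with $a_0$.

Thus $a_0$ descends to a morphism of real plane bundles over the quotient $N$. It remains to embed $N$ as an open subset of $\mathbb R^{4s}$; the Chern character integral is then $\pm1$.

Let $\sigma$ denote the sign representation, and also the associated line bundle over $\mathbb{RP}^2$. The product of all factors of $\tilde N$ but the first is
$$S(3\sigma)\times S(\mathbb R^2\oplus\sigma)^{2s-3}\times(\mathbb R\oplus\sigma).$$
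Apply $S(V)\times\mathbb R\subset V$ successively to each sphere. This embeds the product equivariantly as an open subset of $(2s+1)\sigma\oplus\mathbb R^{2s-3}$. So $N$ is open in the total space of the corresponding bundle $\nu$ over $\mathbb{RP}^2$.

Stably, $T\mathbb{RP}^2\oplus\nu$ is $(2s+4)\sigma$. This is stably trivial, since $s$ is even and $4\sigma$ is stably trivial. As $\nu$ has rank $4s-2>2$, it is isomorphic to the normal bundle of $\mathbb{RP}^2\subset\mathbb R^{4s}$. A tubular neighborhood gives the embedding. ∎

### 4.3. Proof of Corollary 1.4.2

In [P1, §4.2] the boundary value problem is written as a family $h$ of Fredholm maps parametrized by $\mathbb R^q$. It is shown there that the linearization $L$ extends to $S^q$, is invertible near $\infty$, and satisfies $J(\operatorname{Ind}L)\ne0$.

Let $\rho$ be a compactly supported function on $\mathbb R^q$, equal to $1$ near $\Sigma_1(L)$. On a small ball, $L+\rho(h-L)$ is a family over $S^q$ with the same bifurcation points as $h$. It satisfies (H), because $\Sigma_1(L)$ is nowhere dense.

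Theorems 1.2.1 and 1.4.1 give a bifurcation point with $\dim\ker L_\lambda\ge2$. By [P1, Proposition 5.2.2] it is a bifurcation point for smooth solutions. ∎

## 5. APPENDIX

### A. Proof of Proposition 3.3.1

Grade $\mathcal H$ by $\deg c_i=i$. Put $P_x(u)=\prod(u-x_i)$ and $Q_x(\tau)=\prod(\tau-x_i^r)$, and define $P_y,Q_y$ likewise. Then $\operatorname{res}_n$ sends $c(1/u)$ to $P_y/P_x$ and $q(1/\tau)$ to $Q_y/Q_x$. Let $\Delta$ denote the Vandermonde product, and put $(t)_n=\prod_{i=1}^n(1-t^i)$.

**Step 1: the relations modulo $I_{n+1}$.** Summing residues gives
$$\operatorname{res}_n\Pi_j(g)=\sum g(x_{i_1},\dots,x_{i_j})\,\Delta(x_{i_1},\dots,x_{i_j})\prod_{l=1}^j\frac{P_y(x_{i_l})}{P_x'(x_{i_l})}.\tag{A.1}$$
The sum runs over ordered tuples of distinct indices, and $\operatorname{res}_n$ is also applied to the coefficients of $g$.

The sum is zero for $j>n$. For $j=n$ it is $\pm D_n$ times the antisymmetrization of $g$ divided by $\Delta(x)$. By (3.3), $\operatorname{Im}\Pi_n\subset I_n$; moreover $\operatorname{res}_n\operatorname{Im}\Pi_n=D_nR_n$.

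The series $\sum\tilde q_lz^l$ becomes a polynomial of degree $n-1$ modulo $\mathfrak q$. It also does so in (A.1) when we compute $\operatorname{res}_{n-1}\Pi_{n-1}$. Hence $\mathcal V_n\subset I_n\cap\mathfrak q$.

Let $\Gamma_n$ be the ring of symmetric polynomials in $\tau_1,\dots,\tau_n$, with $\deg\tau_i=r$. Let $A_n$ be the quotient of $R_n$ by the coefficients of $Q_x-Q_y$. It is the tensor product over $\Gamma_n$ of the rings of symmetric polynomials in $x$ and in $y$. So it is finite and free over $\Gamma_n$, with Hilbert series $(t^r)_n/(t)_n^2$.

Identify $I_n/I_{n+1}$ with $R_n$ by dividing by $D_n$. Its quotient by the first classes in (3.2) is then $A_n$.

For the second classes in (3.2), note that
$$\tilde q_{n+l}=\operatorname{Res}_\tau\Big[\tau^l\,q(1/\tau)\prod_{i<n}(\tau-u_i^r)\Big].$$
Apply $\operatorname{res}_n$ and let the $u_i$ be the $x$'s other than $x_m$. The right side becomes $x_m^{rl}Q_y(x_m^r)$. By (A.1), these classes therefore yield all the elements
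$$T(G)=\sum_{m=1}^n\frac{Q_y(x_m^r)}{P_y(x_m)P_x'(x_m)}\;G\Big(\frac{P_x(u)}{u-x_m},\ \frac{P_y(u)-P_y(x_m)}{u-x_m},\ x_m^r\Big),\qquad G\in R_{n-1}[\tau].$$
Here $R_{n-1}$ is viewed as the polynomial ring in the coefficients of two monic polynomials of degree $n-1$. Every $G$ occurs, because the coefficients of the two displayed polynomials are polynomials in the $c_i$ and the elementary symmetric functions of the $u_i$, independent of $m$.

Thus $I_n/(I_{n+1}+\mathcal V_n)$ is a quotient of $A_n/\operatorname{Im}T$, with degrees raised by $n^2$.

**Step 2: a complex.** When the roots of $Q_x=Q_y$ are distinct, the $x_i$ and the $y_i$ pair off. The algebra $A_n$ is free over $\Gamma_n$, and it is generically étale because $p\nmid r$. It therefore embeds in the symmetric functions of $n$ generic points $z_i=(x_i,y_i)$ of the curve $x^r=y^r$. We write $\tau_i=x_i^r$.

Put $\mathcal A_n=\Delta(x)\Delta(y)A_n$ and $\theta(z)=x^{r-1}+x^{r-2}y+\dots+y^{r-1}$. On the curve, $\theta(z_m)=0$ unless $x_m=y_m$. Hence
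$$\frac{Q_y(x_m^r)}{P_y(x_m)}=\frac{\theta(z_m)\prod_{l\ne m}(\tau_m-\tau_l)}{P_y'(y_m)}.$$

For $i+j=n$ let $C^n_i=\mathcal A_j\otimes\Gamma_i$. Its elements are functions $h(z_1,\dots,z_j;\tau'_1,\dots,\tau'_i)$, and it is a finite free $\Gamma_n$-module. Define $d\colon C_i^n\to C_{i-1}^n$ by
$$(dh)(z_1,\dots,z_{j+1};\tau')=\sum_{m=1}^{j+1}\theta(z_m)\prod_{l\ne m}(\tau_m-\tau_l)\;h(z_1,\dots,\widehat{z_m},\dots,z_{j+1};\tau_m,\tau').$$
Up to the Vandermonde factors, $d$ is $T$ with the variables $\tau'$ as parameters. So it does take values in $C^n_{i-1}$, and $H_0(C^n)\cong A_n/\operatorname{Im}T$.

The map $d$ is $\Gamma_n$-linear. Also $d^2=0$, since the two orders of removing $z_m$ and $z_{m'}$ contribute terms of opposite sign.

**Step 3: $H_i(C^n)=0$ for $i>0$.** The top differential is $h\mapsto\theta h$, from $\Gamma_n$ to $A_1\otimes\Gamma_{n-1}$. It is split injective: $\theta$ belongs to a basis of $A_1$ over $\mathbb Z_p[\tau]$, and $1$ belongs to a basis of $\mathbb Z_p[\tau]\otimes\Gamma_{n-1}$ over $\Gamma_n$. So $C^n$ is homotopy equivalent to a complex of finite projective modules of length $n-1$. This settles $n=1$, and we proceed by induction.

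Let $n=n_1+n_2$ with $n_1,n_2\ge1$. Pass to the flat extension $\Gamma'$ of $\Gamma_n$ obtained from $\Gamma_{n_1}\otimes\Gamma_{n_2}$ by inverting the resultant of the two groups of variables. Over $\Gamma'$, each monic polynomial involved factors uniquely according to the two groups. The factors of $\Delta(x)\Delta(y)$ which mix the groups are units. Hence
$$C^n_i\otimes_{\Gamma_n}\Gamma'=\bigoplus_{i_1+i_2=i}\big(C^{n_1}_{i_1}\otimes C^{n_2}_{i_2}\big)\otimes_{\Gamma_{n_1}\otimes\Gamma_{n_2}}\Gamma'.$$
Divide each summand by the unit $\prod(\tau_l-\tau_{l'})$, where $z_l$ runs over the points in the first group and $z_{l'}$ over those in the second. Then $d$ becomes $d\otimes1+(-1)^{n_1-i_1}\,1\otimes d$. By induction and the Künneth formula, this complex is exact in positive degrees.

The positive homology of $C^n$ is therefore supported on the curve $\tau_1=\dots=\tau_n$, which has codimension $n-1$. We now use the acyclicity lemma [PS, I.1.8]: over a Noetherian local ring of depth at least $m$, a length $m$ complex of finite free modules whose positive homology has finite length is exact in positive degrees. Applied at a minimal prime of the support, it shows that the support is empty.

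**Step 4: counting dimensions.** Raise the degrees in $C^n_i$ by $j+r\big((j+1)+\dots+n\big)$, where $j=n-i$. Then $d$ preserves degrees, and $C_0^n$ is $A_n$ with degrees raised by $n^2$. By Step 3, the sum over $n\geq0$ of the Hilbert series of $H_0(C^n)$ is
$$\sum_{j\ge0}\frac{t^{j^2}(t^r)_j}{(t)_j^2}\sum_{i\ge0}\frac{(-1)^it^{r(ij+i(i+1)/2)}}{(t^r)_i}=(t^r)_\infty\sum_{j\ge0}\frac{t^{j^2}}{(t)_j^2}=\frac{(t^r)_\infty}{(t)_\infty}.$$
The first equality uses Euler's expansion of $\prod_{l>j}(1-t^{rl})$, and the second is the Durfee square identity.

The result is the Hilbert series of $\mathcal H/\mathfrak q$. This is also the sum of the series of the spaces $I_n/(I_{n+1}+I_n\cap\mathfrak q)$. Consequently, with $\mathcal V_0=0$, all the surjections
$$H_0(C^n)\to I_n/(I_{n+1}+\mathcal V_n)\to I_n/(I_{n+1}+I_n\cap\mathfrak q)$$
are isomorphisms. Since $\mathcal V_n\subset\mathfrak q$, this gives
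$$I_n\cap\mathfrak q=\mathcal V_n+I_{n+1}\cap\mathfrak q.$$
Iterate, starting from $n=b$. The process terminates in each degree, because $I_n$ is zero in degrees below $n^2$. ∎
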